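# Concurrent Kleene algebra is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equational theory of concurrent Kleene algebra (CKA), with parallel iteration and the exchange law, is undecidable. Derivability from the axioms is Σ⁰₁-complete, and validity in the pomset model is Π⁰₁-complete. Both results hold with three variables and one occurrence of parallel iteration. Both also hold without sequential iteration. We give a four-variable law that is valid but not derivable, and show that validity is decidable when the left-hand side has neither sequential iteration nor nested parallel iteration. Finally, we determine the complexity without the exchange law: bi-Kleene algebra is coNEXP-complete, and weak bi-Kleene algebra is PSPACE-complete.

## 1. Introduction

Kleene algebra is useful because it is decidable and complete for its language model. Hoare, Möller, Struth and Wehrman [9] extended it with parallel composition $\parallel$, parallel iteration $\dagger$, and the exchange law

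$$(x\parallel y)(z\parallel w)\le xz\parallel yw .$$

Omitting exchange gives *bi-Kleene algebra*. Omitting $\dagger$ gives the *weak* version of either theory. The basic question is which of the four theories inherit decidability and completeness, and at what cost.

### Previous results

* **Bi-Kleene algebra.** Laurence and Struth [14, 15] proved completeness and decidability, and asked for the complexity. The commutative fragment is coNEXP-complete, by Haase and Hofman [6].
* **Weak bi-Kleene algebra.** Equivalence is PSPACE-hard. Brunet, Pous and Struth [2] placed it in EXPSPACE. Kappé, Brunet, Luttik, Silva and Zanasi [11] gave a procedure using fork-acyclic pomset automata, with a doubly exponential bound after a normalisation step.
* **Weak CKA.** The axioms are complete [12, 15], and the theory is EXPSPACE-complete [2].
* **Full CKA.** Laurence and Struth [15] explicitly left completeness open. To my knowledge, decidability of the axiomatic theory was also open.

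Iwama [10] proved universality of shuffle expressions undecidable; see also [8, 20]. His theorem already implies that pomset *validity* is undecidable when both iterations are present, and hence that the axioms are incomplete, although I have not seen this consequence recorded. It does not address derivability or the fragment without sequential iteration, and it exhibits no simple missing law.

### New results

**Theorem 1.** Derivability in CKA is Σ⁰₁-complete, and pomset validity is Π⁰₁-complete. Both statements hold in each of these fragments:

* **(a)** inequalities $r\le s\parallel(ab)^\dagger$, where $r,s$ are ordinary regular expressions over $\{a,b,c\}$;
* **(b)** inequalities without $*$, over a fixed finite alphabet, with $\dagger$ nested to depth at most two.

Moreover, a set of inequalities is undecidable whenever it contains those derivable without induction rules and contains only inequalities true of shuffle languages.

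In particular, no recursively enumerable axiom system is sound and complete for the pomset model, even without $*$.

**Theorem 2.** The following law is valid but not derivable:

$$c\,(a\parallel b)^\dagger\parallel d^\dagger\ \le\ \big(c\,a^\dagger\parallel(b\parallel d)^\dagger\parallel d^\dagger\big)+\big(c\,b^\dagger\parallel(a\parallel d)^\dagger\parallel a^\dagger\big).\tag{L}$$

The left-hand sides in Theorem 1 use either $*$ or nested $\dagger$. For validity, one of these is necessary.

**Theorem 3.** Validity of $e\le f$ is decidable, for arbitrary $f$, when $e$ contains no $*$ and no $\dagger$ inside another $\dagger$.

**Theorem 4.** The equational theory of bi-Kleene algebra is coNEXP-complete. That of weak bi-Kleene algebra is PSPACE-complete. Language equivalence of finite fork-acyclic pomset automata is EXPSPACE-complete.

This completes the classification of the four theories.

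| | without $\dagger$ | with $\dagger$ |
|---|---|---|
| without exchange | **PSPACE-complete** | **coNEXP-complete** |
| with exchange | EXPSPACE-complete [2] | **derivability Σ⁰₁-complete**; validity Π⁰₁-complete |

The use of effective inseparability follows Kuznetsov [13] and Azevedo de Amorim, Zhang and Gaboardi [1], who treated Kleene algebra with commutativity conditions. The types in Section 7 are the "atoms" of [14, 11].

## 2. Preliminaries

**Axioms.** Terms are built from letters (variables), $0$ and $1$, using $+,\cdot,\parallel,*,\dagger$. Iterations bind most tightly, followed by $\cdot$, then $\parallel$, then $+$. We write $x\le y$ for $x+y=y$.

A *Kleene algebra* is an idempotent semiring with the unfolding laws $x^*=1+xx^*=1+x^*x$ and the induction rules

$$xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y .$$

A *bi-Kleene algebra* is a Kleene algebra for $(+,\cdot,*,0,1)$ and a commutative Kleene algebra for $(+,\parallel,\dagger,0,1)$. A *CKA* also satisfies exchange. We write $\vdash e\le f$ if the inequality is derivable, or equivalently holds in every CKA. Derivability is recursively enumerable.

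**Pomsets.** A pomset is a finite labelled poset, up to isomorphism. The pomset $U\parallel V$ is the disjoint union, and $UV$ additionally places $U$ below $V$. Interpreting letters as singletons and operations pointwise gives each term a set $[\![e]\!]$ of series-parallel pomsets. An equation $e=f$ holds in all bi-Kleene algebras iff $[\![e]\!]=[\![f]\!]$, and likewise in the weak case [14, 15, 12].

Write $U\sqsubseteq V$ if there is a bijection from $V$ to $U$ preserving labels and order. Thus $U$ has at least the order of $V$. Let ${\downarrow}f$ consist of the pomsets $U$ with $U\sqsubseteq V$ for some $V\in[\![f]\!]$. The inequality $e\le f$ is *valid* if $[\![e]\!]\subseteq{\downarrow}f$.

Derivable inequalities are valid [15]. Validity is also the theory of the complete-lattice models originally used in [9]; see [5, 18]. It is in Π⁰₁, because membership of a given pomset in $[\![e]\!]$ and ${\downarrow}f$ is decidable. The *shuffle language* of $e$ is the set of words in ${\downarrow}e$. Validity implies inclusion of shuffle languages.

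**Semilinear sets.** The semilinear subsets of $\mathbb N^m$ are effectively the Presburger-definable ones [4]. If $X$ is semilinear, so is the submonoid $X^\dagger$ it generates.

A semilinear $X$ is denoted by a term in $m$ commuting variables, using $0,1,+,\parallel$ and unnested $\dagger$. Write $X[t]$ for that term with $t=(t_1,\dots,t_m)$ substituted for the variables. We use the completeness theorem of Pilling and Conway [3]:

> **(CC)** Every true inclusion between sets of multisets denoted by $(0,1,+,\parallel,\dagger)$-terms is derivable in commutative Kleene algebra.

**Machines.** A *machine* is a deterministic two-counter machine, started in a non-halting state with both counters zero. An instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not. There are two halting states, accept and reject.

The accepting and the rejecting machines form effectively inseparable recursively enumerable sets. Hence no set separating them is decidable, and every recursively enumerable separator is Σ⁰₁-complete [17, 19].

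To prove Theorem 1 for a fragment, it therefore suffices to compute from $M$ an inequality in that fragment such that:

* **(R1)** it is valid iff $M$ does not reject;
* **(R2)** it is derivable if $M$ accepts.

## 3. One parallel iteration suffices

We use the classical idea of describing invalid computations.

Number the transitions of $M$ by $1,\dots,m$. A branching instruction contributes a zero transition and a decrement transition. Put

$$w_j=c\,a^{2j}b^{2(m+1-j)},\qquad \Gamma=w_1+\dots+w_m .$$

The *code* of a transition sequence is the concatenation of its words $w_j$. Obtain $w_j^+$ from $w_j$ by deleting one $a$, and $w_j^-$ by deleting one $b$.

For counter $i\in\{1,2\}$, let $I_i$, $D_i$ and $Z_i$ be the sums of the $w_j$ over its increment, decrement and zero transitions. Obtain $H_i$ from $\Gamma$ by replacing $w_j$ with $w_j^+$ for increments of counter $i$, and with $w_j^-$ for its decrements. Define also:

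* $A$, the sum of the $w_j$ such that $j$ does not start in the initial state;
* $B$, the sum of the $w_jw_k$ such that the target of $j$ is not the source of $k$;
* $F$, the sum of the $w_j$ such that $j$ does not enter the rejecting state.

Set

$$P=A+\Gamma^*B+\sum_{i=1}^2\Big(H_i^*D_i+(H_i+I_i)^*I_i(H_i+I_i)^*Z_i\Big),\qquad s=1+\Gamma^*F+P\,\Gamma^* .$$

Our inequality is

$$\Gamma^*\le s\parallel(ab)^\dagger .\tag{1}$$

**Lemma 5.** If $M$ rejects, (1) fails for shuffle languages.

*Proof.* Let $W$ be the code of the rejecting run. Suppose $W$ belongs to the right-hand side. Then deleting equally many $a$'s and $b$'s from $W$ gives a word $W'$ of $s$.

No $c$ is deleted, so the blocks of $W'$ are subwords of the corresponding blocks of $W$. If one of $w_j,w_j^+,w_j^-$ is a subword of $w_k$, counting $a$'s gives $j\le k$, and counting $b$'s gives $k\le j$. So $W'$ describes the same transition sequence as $W$. It has equally many $+$ blocks and $-$ blocks.

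The run is a nonempty path from the initial state to the rejecting state. This excludes the summands $1$, $\Gamma^*F$, $A\Gamma^*$ and $\Gamma^*B\Gamma^*$.

If $W'$ belongs to $H_i^*D_i\Gamma^*$, the run decrements counter $i$ after equally many increments and decrements. In the remaining case, it takes a zero transition after more increments than decrements. Both are impossible. ∎

Call a transition sequence *genuine* if it is a prefix of the run of $M$.

**Lemma 6.** If $W$ codes a sequence that is not genuine, then $W\Gamma^*\le s\parallel(ab)^\dagger$ is derivable without induction.

*Proof.* A word of a regular expression is derivably below that expression, using only the semiring and unfolding laws. Also, repeated exchange gives

$$x\,a\,y\,b\,z=(x\parallel1)(1\parallel a)(y\parallel1)(1\parallel b)(z\parallel1)\le xyz\parallel ab.\tag{2}$$

Let $W_0$ code the shortest non-genuine prefix. We claim that $W_0\le P\parallel(ab)^\dagger$.

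If its last transition starts in the wrong state, $W_0$ is a word of $A+\Gamma^*B$, and the claim follows. Otherwise that transition is the wrong branch of a test of some counter $i$.

In the preceding genuine sequence, match each decrement of counter $i$ with a distinct earlier increment. For each matched pair, use (2) to extract an $a$ from the increment block and a $b$ from the decrement block.

If the counter is zero at the test, every increment is matched, and the remaining word belongs to $H_i^*D_i$. If it is positive, some increment is unmatched, and the remaining word belongs to $(H_i+I_i)^*I_i(H_i+I_i)^*Z_i$. This proves the claim.

Using $\Gamma\Gamma^*\le\Gamma^*$ and exchange,

$$W\Gamma^*\le W_0\Gamma^*\le\big(P\parallel(ab)^\dagger\big)(\Gamma^*\parallel1)\le P\Gamma^*\parallel(ab)^\dagger.\qquad∎$$

*Proof of Theorem 1(a).* Suppose $M$ does not reject. The code of every genuine sequence is a word of $1+\Gamma^*F$. Lemma 6 covers every other code $W$, since $W\le W\Gamma^*$. Hence (1) is valid. With Lemma 5, this gives (R1).

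If $M$ accepts after $n$ steps, unfold

$$\Gamma^*=1+\Gamma+\dots+\Gamma^n+\Gamma^{n+1}\Gamma^* .$$

Each of the finitely many words in the first $n+1$ summands is derivably below the right-hand side of (1), as just shown. No sequence of length $n+1$ is genuine, so Lemma 6 handles the last summand. This gives (R2) without induction.

Together with Lemma 5, it also proves the last assertion of Theorem 1. ∎

## 4. Undecidability without sequential iteration

Without $*$, the pomsets denoted by a term have bounded height, so a run cannot be stored as a long chain. We store it as an unordered multiset and use counting to ensure that no step is missing.

### 4.1 A partition problem

Let $D\subseteq\mathbb N^m$ and $C\subseteq(\mathbb N^m)^3$ be semilinear. An *item* is a member of $D$, and a *bag* is a finite multiset of items. A bag is *refutable* if it can be partitioned into three possibly empty parts whose sums $(\sigma_1,\sigma_2,\sigma_3)$ lie in $C$.

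Derivability will need a uniform version. Fix a partition of $D$ into nonempty semilinear classes $D_1,\dots,D_h$. Call a matrix $(k_{pi})\in\mathbb N^{3\times h}$ *safe* if the sums lie in $C$ whenever each part $p$ contains exactly $k_{pi}$ items from each class $D_i$, whatever those items are.

We say that bags are *uniformly refutable* if, for some such partition of $D$, every vector in $\mathbb N^h$ is the vector of column sums of a safe matrix.

Take letters $c$ and $a_{qj}$, for $0\le q\le3$ and $1\le j\le m$. For $p\in\{1,2,3\}$, put

$$t_j=a_{0j}\parallel a_{1j}\parallel a_{2j}\parallel a_{3j},\qquad u_{pj}=a_{0j}\parallel a_{pj},\qquad o_p=\sum_{j}\ \sum_{q\notin\{0,p\}}a_{qj},\qquad g=\sum_p c\,o_p^\dagger .$$

Write $u_p=(u_{pj})_j$ and $u=(u_1,u_2,u_3)$. Consider

$$(c\,D[t])^\dagger\le g^\dagger\parallel C[u].\tag{3}$$

**Lemma 7.** Inequality (3) is valid iff every bag is refutable. It is derivable if bags are uniformly refutable.

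*Proof.* A pomset $U$ on the left represents a bag. Each item $v$ is a component with a root labelled $c$ and, above it, $v_j$ events labelled $a_{qj}$ for all $q,j$.

Given a refuting partition, detach the events labelled $a_{0j}$ and $a_{pj}$ from the root of each item in part $p$. The resulting pomset $V$ belongs to the right-hand side, and $U\sqsubseteq V$.

Conversely, suppose $U\sqsubseteq V$ with $V$ on the right. Then $V$ consists of pieces from the terms $c\,o_p^\dagger$, together with $\tau_{pj}$ copies of each $u_{pj}$, for some $\tau\in C$. The bijection matches roots. Put an item in part $p$ when its root is matched with a piece from $c\,o_p^\dagger$. Let $\sigma$ be the triple of sums.

All events of a piece map into the corresponding item, because they lie above its root. The sum $o_p$ omits $a_{pj}$. So every $a_{pj}$-event of an item in part $p$ comes from a copy of $u_{pj}$, giving $\sigma_{pj}\le\tau_{pj}$. Counting the $a_{0j}$-events gives $\sum_p\sigma_{pj}=\sum_p\tau_{pj}$. Hence $\sigma=\tau\in C$.

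Now assume uniform refutability. The relation "$\sigma$ is a sum of $k$ members of $D_i$" is the semilinear set $(\{1\}\times D_i)^\dagger$. Therefore the set $Z$ of safe matrices is Presburger-definable.

Put $e_i=c\,D_i[t]$. By (CC) and exchange, for every $p$,

$$\vdash e_i\le c\,\big(o_p^\dagger\parallel D_i[u_p]\big)\le c\,o_p^\dagger\parallel D_i[u_p]\le g\parallel D_i[u_p].$$

We then derive

$$(c\,D[t])^\dagger=(e_1+\dots+e_h)^\dagger\le Z\big[(e_i)_{p,i}\big]\le Z\big[(g\parallel D_i[u_p])_{p,i}\big]\le g^\dagger\parallel C[u].$$

The first inequality is an instance of (CC), treating the $e_i$ as variables: every count vector comes from a safe matrix. The second is monotonicity. The third is an instance of (CC), treating $g$ and the $u_{pj}$ as variables, and expresses safety. ∎

### 4.2 Encoding a machine

Represent configurations of $M$ as vectors in $\mathbb N^3$. Let $\kappa_\ell$ be the configuration after $\ell$ steps, when it exists. Items have the form

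$$v=(1,\ell,\lambda,\mu_0,\mu_1,\mu_2,T,\kappa)\in\mathbb N^{10}.$$

We call $\ell$ the *level* of $v$. The set $D$ is defined by these conditions:

* $\mu_0\ge1$, and $\mu_0=1$ only if $\kappa$ is rejecting;
* if $\ell=0$, then $\lambda=\mu_1=\mu_2=0$, $T=2\mu_0$ and $\kappa=\kappa_0$.

An item is *correct* if $\kappa_\ell$ exists and

$$\lambda=\ell^2,\quad \mu_1=\ell\mu_0,\quad \mu_2=\ell^2\mu_0,\quad T=2^{\ell+1}\mu_0,\quad \kappa=\kappa_\ell .$$

All items of level $0$ are correct. For each fixed level, the correct items form a semilinear set.

Say that $v'$ *follows* $v$ if $\kappa'$ is the successor configuration of $\kappa$ and

$$\ell'=\ell+1,\quad \lambda'=\lambda+2\ell+1,\quad T'=T,$$
$$2\mu_0'=\mu_0,\quad 2\mu_1'=\mu_1+\mu_0,\quad 2\mu_2'=\mu_2+2\mu_1+\mu_0 .$$

This is a Presburger relation. An item that follows a correct item is correct.

Given sums $(\sigma_1,\sigma_2,\sigma_3)$, let $k_p$ be the first coordinate of $\sigma_p$, which counts the items in part $p$. Put $k=k_1+k_2+k_3$. When $k_1=1$, write $v=\sigma_1$. Define $C$ as the disjunction of five Presburger conditions:

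* **(E0)** $k_1=k_2=0$ and $\ell(\sigma_3)\ge k_3$.
* **(E1)** $k_1=1$ and $T(v)\ne k+1$.
* **(E2)** $k_1=k_2=1$ and $\ell(\sigma_2)=\ell(v)+1$, but $\sigma_2$ does not follow $v$.
* **(E3)** $k_1=1$ and $(k_2,\ell(\sigma_2),\lambda(\sigma_2))=(\mu_0(v),\mu_1(v),\mu_2(v))$.
* **(E4)** $k_1=1$, $k_2=\mu_0(v)-1\ge1$, and $\ell(\sigma_2)\ge\mu_1(v)-\ell(v)+2k_2$.

For correct $v$, the last inequality in (E4) says that part 2 has mean level at least $\ell(v)+2$.

**Lemma 8.** If $M$ rejects, some bag is not refutable.

*Proof.* Suppose $M$ rejects after $n$ steps. For each $0\le\ell\le n$, take $2^{n-\ell}$ copies of the correct item of level $\ell$ with $\mu_0=2^{n-\ell}$.

There are $2^{n+1}-1$ items, so (E1) never holds. Items of consecutive levels follow one another, so (E2) never holds.

If (E3) held, then the sum of $(\ell(w)-\ell(v))^2$ over the items $w$ in part 2 would be

$$\mu_2(v)-2\ell(v)\mu_1(v)+\ell(v)^2\mu_0(v)=0.$$

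Counting $v$, there would be $\mu_0(v)+1$ items of level $\ell(v)$. There are only $\mu_0(v)$.

For every $j\le n$, the items of level at least $j$ have mean level less than $j+1$. Indeed, with $h=n-j$,

$$\sum_{i=0}^h i\,2^{h-i}=2^{h+1}-h-2<2^{h+1}-1=\sum_{i=0}^h2^{h-i}.$$

Taking $j=0$ excludes (E0). Finally, the $\mu_0(v)-1$ items of highest level are exactly those of level greater than $\ell(v)$. Taking $j=\ell(v)+1$ excludes (E4). ∎

**Lemma 9.** If $M$ does not reject, every bag is refutable. If $M$ accepts, bags are uniformly refutable.

*Proof.* Since $M$ does not reject, every correct item has $\mu_0\ge2$. Consider a bag with $k$ items. Below, all items not otherwise assigned go into part 3.

*Case 1: level 0 is empty.* Then (E0) holds.

Otherwise, let $j$ be largest such that every level $0,\dots,j$ is occupied and contains only correct items.

*Case 2: level $j+1$ is occupied.* It contains an incorrect item. Put that item in part 2 and an item of level $j$ in part 1. Then (E2) holds.

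Assume from now on that level $j+1$ is empty. Put $N_\ell=(k+1)/2^{\ell+1}$. If part 1 consists of one item $v$ of level $\ell\le j$, then either (E1) holds or $\mu_0(v)=N_\ell$.

*Case 3: some $N_\ell$ with $\ell\le j$ is not an integer at least 2.* Put an item of level $\ell$ in part 1. Then (E1) holds.

*Case 4: otherwise, some level $\ell\le j$ has more than $N_\ell$ items.* Put one of them in part 1 and $N_\ell$ others in part 2. Then (E1) or (E3) holds.

*Case 5: none of the above applies.* The number of items of level at least $j+2$ is at least

$$k-\sum_{\ell\le j}N_\ell=N_j-1\ge1 .$$

Put $N_j-1$ of them in part 2 and an item of level $j$ in part 1. Then (E1) or (E4) holds.

This proves the first statement. Now suppose $M$ accepts after $n$ steps. No item of level greater than $n$ is correct, so $j\le n$ above. Partition $D$ into the following semilinear classes, discarding empty ones:

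* for each $\ell\le n+1$, the correct items of level $\ell$;
* for each $\ell\le n+1$, the incorrect items of level $\ell$;
* all items of level at least $n+2$.

Which case applies, and how many items of each class go into each part, depend only on the class counts. In every case the conclusion holds whichever members of the classes are present. Thus every count vector comes from a safe matrix. ∎

*Proof of Theorem 1(b).* The sets $D$ and $C$ are computable from $M$. Lemmas 7–9 give (R1) and (R2) for (3). This inequality has 41 letters, no $*$, and $\dagger$ nested to depth at most two. ∎

## 5. A valid law that is not derivable

We prove Theorem 2. A pomset on the left of (L) has $k$ events $a$ and $k$ events $b$ above a root $c$, together with $l$ isolated events $d$. If $k\le l$, detaching the $b$'s gives a member of the first summand. If $k\ge l$, detaching the $a$'s gives a member of the second. So (L) is valid.

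In the countermodel, these two ways of detaching events will disagree about $k$.

### Nonstandard counts

Choose an elementary extension $G$ of $(\mathbb Z,+,<,0,1)$ containing $0<n<m<N$, where $n$ and $N$ satisfy the same parameter-free formulas. It exists by compactness, since some two positive even integers agree on any given finite set of formulas.

Name the coordinates of $G^3$ by $a,b,d$. For semilinear $X\subseteq\mathbb N^3$, let $\hat X\subseteq G^3$ be defined by the same formula. This operation preserves unions and sums of sets. For every $P\subseteq G^3$ definable with parameters,

$$\hat X+P\subseteq P\quad\Longrightarrow\quad\widehat{X^\dagger}+P\subseteq P.\tag{4}$$

Indeed, for each formula defining $P$, this is a first-order statement true in $\mathbb Z$ for all parameter values.

Put $u=(n,n,0)$ and $u'=(N,N,0)$, and define

$$\iota(X)=\{0: u\in\hat X\}\ \cup\ \{x-u:x\in\hat X,\ x_a<n\}\ \cup\ \{x-u':x\in\hat X,\ x_b<N\}.$$

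The map $\iota$ preserves finite unions, including the empty one. We claim

$$\iota(X+Y)\subseteq\iota(X)+\hat Y.\tag{5}$$

For the second and third sets in the definition, this holds because members of $\hat Y$ are nonnegative.

For the first set, suppose $u=x+y$ with $x\in\hat X$ and $y\in\hat Y$. If $y=0$ or $y_a>0$, then $-y\in\iota(X)$. Otherwise $y_b>0$. Since $n$ and $N$ satisfy the same formulas, $u'=x'+y'$ for some $x'\in\hat X$ and $y'\in\hat Y$ with $y'_b>0$. Then $-y'\in\iota(X)$. In all cases $0\in\iota(X)+\hat Y$, proving (5).

### The algebra

Its elements are the triples $p=(X_p,\varepsilon_p,P_p)$ such that:

* $X_p\subseteq\mathbb N^3$ is semilinear;
* $P_p\subseteq G^3$ is definable with parameters;
* $\varepsilon_p\in\{0,1\}$, and $\varepsilon_p=1$ implies $\iota(\{0\})\subseteq P_p$.

Addition is componentwise join. Set $0=(\emptyset,0,\emptyset)$, $1=(\{0\},0,\emptyset)$ and $J(X)=(\emptyset,0,\iota(X))$. Let $\nu_p$ be $1$ if $0\in X_p$, and $0$ otherwise. A Boolean coefficient keeps or deletes a summand. Define

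$$pq=\nu_pq+\nu_qp+\varepsilon_pJ(X_q),\qquad p^*=(1+p)^2,$$
$$p\parallel q=\big(X_p+X_q,\ \ \varepsilon_p\nu_q\vee\nu_p\varepsilon_q,\ \ (\hat X_p+P_q)\cup(\hat X_q+P_p)\big),$$
$$p^\dagger=\big(X_p^\dagger,\ \varepsilon_p,\ \widehat{X_p^\dagger}+P_p\big).$$

These operations preserve the three conditions. We check the axioms.

*Semiring laws.* Both products distribute over addition and are annihilated by $0$. Parallel composition is commutative and associative with unit $1$, directly from its formula. We have $1p=p$, and $p1=p+\varepsilon_pJ(\{0\})=p$. Both $(pq)r$ and $p(qr)$ expand to

$$\nu_p\nu_qr+\nu_p\nu_rq+\nu_q\nu_rp+\varepsilon_p\nu_rJ(X_q)+(\varepsilon_p\nu_q\vee\nu_p\varepsilon_q)J(X_r).$$

*Sequential iteration.* For $q=1+p$, these formulas give $q^2=q^3=q+\varepsilon_qJ(X_q)$. So $p^*=1+p+p^2$ dominates every power of $p$. Unfolding and induction follow.

*Parallel iteration.* Substitution gives $1+p\parallel p^\dagger=p^\dagger$. Suppose $p\parallel q\le q$. This means

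$$X_p+X_q\subseteq X_q,\quad \varepsilon_p\nu_q\le\varepsilon_q,\quad \hat X_p+P_q\subseteq P_q,\quad \hat X_q+P_p\subseteq P_q .$$

The first two conditions give the first two components of $p^\dagger\parallel q\le q$. The last two, together with (4), give the third.

*Exchange.* We have

$$(p\parallel q)(r\parallel s)=\nu_p\nu_q(r\parallel s)+\nu_r\nu_s(p\parallel q)+(\varepsilon_p\nu_q\vee\nu_p\varepsilon_q)J(X_r+X_s).$$

The first two summands are below $pr\parallel qs$, by the definition of the sequential product. If $\varepsilon_p\nu_q=1$, then (5) gives

$$J(X_r+X_s)\le J(X_r)\parallel s\le pr\parallel qs .$$

The case $\nu_p\varepsilon_q=1$ is symmetric. Thus the algebra is a CKA.

### Failure of (L)

Interpret each of $a,b,d$ as $(\{x\},0,\emptyset)$, where $x$ is the corresponding unit vector. Interpret $c$ as $(\emptyset,1,\iota(\{0\}))$. If commutative terms $t,t'$ over $a,b,d$ denote $X,Y$, then the third component of $ct\parallel t'$ is $\iota(X)+\hat Y$.

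The vector $z=(0,0,m)$ belongs to this component on the left of (L), since there $u\in\hat X$. We show that it belongs to neither summand on the right. In both summands $u\notin\hat X$, and all members of $\iota(X)$ have $d$-coordinate zero.

For the first summand, $\iota(X)$ would have to contain $(0,-j,0)$ with $j\le m$. Its members of the form $x-u$ have negative $a$-coordinate. Those of the form $x-u'$ have $b$-coordinate $-N$, and $N>m$.

For the second summand, $\iota(X)$ would have to contain $(-i,0,0)$ with $i\ge m$. Its members of the form $x-u'$ have negative $b$-coordinate. Those of the form $x-u$ have $a$-coordinate $-n$, and $n<m$.

So (L) fails in this CKA. ∎

## 6. The decidable case

We prove Theorem 3. By distributivity and $(x+y)^\dagger=x^\dagger\parallel y^\dagger$, the term $e$ is a finite sum of terms built with $\cdot$ and $\parallel$ from $1$, letters, and terms $P^\dagger$ with $P$ a single nonempty pomset. It suffices to treat one summand.

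Erase its $\dagger$'s to obtain a finite labelled poset $B$. Partition $B$ into *blocks*: one for each iterated $P$, and a singleton for each remaining event. Two distinct blocks are either completely ordered or completely incomparable.

A *piece* is a nonempty subset of a block. For a multiset $x$ of pieces, let $B(x)$ consist of disjoint copies of those pieces, each with its induced order. Copies from different blocks are ordered as their blocks are. Distinct copies from the same block are incomparable. The pomsets of the summand are the $B(x)$ with $x$ in an evident linear set.

It is therefore enough to show, by induction on $g$, that

$$X_g=\{x:B(x)\in{\downarrow}g\}$$

is effectively semilinear. Constants, letters and sums are immediate.

*Parallel operations.* Write $x\Rightarrow y$ if $y$ arises by partitioning each copy in $x$ into pieces. This relation is a finitely generated monoid of pairs, so it is semilinear.

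A partition of the events of $B(x)$ induces pomsets $B(y_1),\dots,B(y_r)$ with $x\Rightarrow\sum y_i$. Conversely, $x\Rightarrow\sum y_i$ implies $B(x)\sqsubseteq B(y_1)\parallel\dots\parallel B(y_r)$. Hence

$$X_{g\parallel h}=\{x:\exists y\in X_g+X_h.\ x\Rightarrow y\},\qquad X_{g^\dagger}=\{x:\exists y\in X_g^\dagger.\ x\Rightarrow y\}.$$

*Sequential composition.* We need a partition into a lower set inducing a member of ${\downarrow}g$ and an upper set inducing a member of ${\downarrow}h$, with every lower event below every upper event.

For each piece $S$ and each $S'\subseteq S$, quantify the number of copies of $S$ whose lower part is $S'$. The multiset $x$ and the two induced multisets are linear in these numbers. The ordering requirement concerns pairs of events, so it depends only on whether each number is $0$, $1$, or at least $2$. Thus $X_{gh}$ is effectively Presburger-definable.

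*Sequential iteration.* Chains in $B(x)$ have at most $|B|$ events. So $X_{g^*}=X_{(1+g)^{|B|}}$, which is computed from $X_g$ by the preceding constructions. ∎

The left-hand side of (L) lies in this fragment. The axioms are therefore incomplete even where validity is decidable.

## 7. The complexity of bi-Kleene algebra

The first two lower bounds in Theorem 4 are inherited. Equivalence is PSPACE-hard for regular expressions [16], and coNEXP-hard for commutative regular expressions when the alphabet is part of the input [6]. For the upper bounds, it suffices to decide $[\![e]\!]\subseteq[\![f]\!]$.

### 7.1 Types

Let $n=|e|+|f|$, and let $E$ be the set of subterms of $e$ and $f$. The *type* of a pomset $U$ is $\{g\in E:U\in[\![g]\!]\}$.

Every nonempty series-parallel pomset is exactly one of the following: a letter, a sequential product of two nonempty pomsets, or a parallel product of two nonempty pomsets. It has a unique sequence of *sequential factors*, each a letter or parallel. It has a unique multiset of *parallel factors*, each a letter or sequential [5, 11]. The empty pomset has no factors.

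Let $\nu(g)\in\{0,1\}$ indicate whether $[\![g]\!]$ contains the empty pomset. Define a regular expression $S(g)$ and a commutative expression $P(g)$ over the letters $[h]$, for $h\in E$:

| term | $S$ | $P$ |
|---|---|---|
| $0$ or $1$ | the same constant | the same constant |
| $a$ | $[a]$ | $[a]$ |
| $g+h$ | $S(g)+S(h)$ | $P(g)+P(h)$ |
| $gh$ | $S(g)S(h)$ | $[gh]+\nu(h)P(g)+\nu(g)P(h)$ |
| $g^*$ | $S(g)^*$ | $[g^*]+1+P(g)$ |
| $g\parallel h$ | $[g\parallel h]+\nu(h)S(g)+\nu(g)S(h)$ | $P(g)\parallel P(h)$ |
| $g^\dagger$ | $[g^\dagger]+1+S(g)$ | $P(g)^\dagger$ |

Both expressions have $O(n)$ nodes.

**Lemma 10.** If $U_1,\dots,U_k$ are the sequential factors of $U$, then $U\in[\![g]\!]$ iff $S(g)$ generates a word $[h_1]\cdots[h_k]$ with each $h_i$ in the type of $U_i$. The same holds for parallel factors, $P(g)$ and multisets.

*Proof.* Substituting $[\![h]\!]$ for each $[h]$ in $S(g)$ gives $[\![g]\!]$. This proves sufficiency.

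For necessity, induct on the term. Constants, letters and sums are immediate. For $\cdot$ and $*$, concatenate the factor sequences. For $\parallel$ and $\dagger$, if at least two of the composed pomsets are nonempty, then $k=1$ and the bracketed letter applies. Otherwise one of the remaining summands applies, by induction.

The proof for $P$ is symmetric. ∎

The type of a sequential pomset is therefore a function $\mathrm{Seq}$ of the sequence of its factors' types. The type of a parallel pomset is a function $\mathrm{Par}$ of the multiset of its factors' types. If a factor has empty type, so does the whole pomset.

Give letters depth $0$. Give a sequential or parallel pomset depth one more than the maximum depth of its sequential or parallel factors, respectively. Each term constructor raises depth by at most one, so a pomset with nonempty type has depth at most $n$.

Let $\mathcal A$ be the set of nonempty types of letters, which is computable in polynomial time by recursion on terms. Let $\mathcal S_i$ and $\mathcal P_i$ be the sets of nonempty types of sequential and parallel pomsets of depth at most $i$. Then $\mathcal S_0=\mathcal P_0=\emptyset$, and

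$$\mathcal S_{i+1}=\{\mathrm{Seq}(\tau_1,\dots,\tau_k):k\ge2,\ \tau_j\in\mathcal A\cup\mathcal P_i\}\setminus\{\emptyset\},$$
$$\mathcal P_{i+1}=\{\mathrm{Par}(\tau_1,\dots,\tau_k):k\ge2,\ \tau_j\in\mathcal A\cup\mathcal S_i\}\setminus\{\emptyset\}.$$

Inclusion fails iff $\nu(e)>\nu(f)$, or some type in $\mathcal A\cup\mathcal S_n\cup\mathcal P_n$ contains $e$ but not $f$.

Build automata with $O(n)$ states for all the $S(g)$, and run their subset constructions simultaneously. On input $\tau$, each automaton may read any $[h]$ with $h\in\tau$. Also record the input length up to $2$. Membership in $\mathcal S_{i+1}$ is then reachability in a graph whose vertices have $O(n^2)$ bits and whose edges are labelled by $\mathcal A\cup\mathcal P_i$.

### 7.2 Polynomial space without parallel iteration

Without $\dagger$, a pomset with nonempty type has width at most $n$, and hence at most $n$ parallel factors.

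To test membership in $\mathcal P_{i+1}$, enumerate all lists of between $2$ and $n$ types. Check the entries recursively. Evaluate $\mathrm{Par}$ by enumerating the choices of letters and the choices at the sums of each $P(g)$.

To test membership in $\mathcal S_{i+1}$, apply Savitch's reachability algorithm to the graph above. Check edge labels recursively.

Each recursion level uses polynomial space, and there are at most $n$ levels. This proves the PSPACE bound.

### 7.3 Unbounded parallelism

A parallel pomset now gives a vector $x=(x_\tau)$ of multiplicities, indexed by exponentially many types. The main point is to express $g\in\mathrm{Par}(x)$ with only $O(n)$ quantified variables. We eliminate them using a variant of a lemma of Haase, Krishna, Madnani, Mishra and Zetzsche [7].

**Lemma 11.** Let $A$ have $d$ columns, rank $d$, and entries in $\{-1,0,1\}$. Let $v$ be an integer vector. If $Az\le v$ has an integer solution, it has one for which some $d$ linearly independent rows have slack $v_i-A_iz<d!$.

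*Proof.* Choose an integer solution maximising the rank of the rows with slack below $d!$. Suppose this rank is less than $d$. Extend a basis of those rows to $d-1$ independent rows of $A$.

Let $w\ne0$ be the integer cofactor vector of these $d-1$ rows. It is orthogonal to them. Every $A_iw$ is a $d\times d$ determinant, so $|A_iw|\le d!$. Since $A$ has rank $d$, we may choose the sign of $w$ so that some $A_iw>0$.

Replace $z$ by $z+tw$, for the largest integer $t\ge0$ that preserves feasibility. The rows that had slack below $d!$ keep their slacks. Some row with $A_iw>0$ now has slack below $A_iw\le d!$, and it lies outside their span. This contradicts maximality. ∎

**Lemma 12.** In time $2^{n^{O(1)}}$ one can construct a quantifier-free Presburger formula $\Phi_g(x)$, with congruences, that expresses $g\in\mathrm{Par}(x)$.

*Proof.* First describe the multisets $y\in\mathbb N^E$ generated by $P(g)$. Give each node $\alpha$ of its syntax tree a variable $k_\alpha\ge0$, with value $1$ at the root. Impose these conditions:

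* at a sum, the children's values add up to $k_\alpha$;
* at a product, both children have value $k_\alpha$;
* at an iteration, either $k_\alpha\ge1$ or the child has value $0$;
* at the constant $0$, $k_\alpha=0$.

Let $y_h$ be the sum of the values at the leaves labelled $[h]$. By induction, the solutions below $\alpha$ describe exactly the sums of $k_\alpha$ multisets generated by $\alpha$.

By Hall's marriage theorem, $y$ can be obtained by choosing one member from each type occurrence in $x$ iff

$$\sum_hy_h=\sum_\tau x_\tau\qquad\text{and}\qquad\sum_{h\in H}y_h\le\sum_{\tau\cap H\ne\emptyset}x_\tau\quad\text{for all }H\subseteq E .$$

Resolve the disjunctions at iteration nodes. Then $g\in\mathrm{Par}(x)$ becomes a disjunction of $2^{O(n)}$ conditions

$$\exists z\in\mathbb Z^d.\ Az\le v(x),\qquad z=(k,y),\quad d=O(n).$$

Each $A$ has $2^{O(n)}$ rows and entries in $\{-1,0,1\}$. It has rank $d$, because the system includes $z\ge0$. The function $v$ is affine, with coefficients in $\{-1,0,1\}$.

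By Lemma 11, it suffices to try each set $I$ of $d$ independent rows and each slack vector $s\in\{0,\dots,d!-1\}^d$. The candidate solution is

$$z=A_I^{-1}\big(v_I(x)-s\big).$$

There are $2^{O(n^2\log n)}$ candidates. By Cramer's rule, integrality and feasibility of a candidate are congruences and inequalities in $x$ whose coefficients have polynomial bit length. Take the disjunction over all candidates. ∎

For any set $\mathcal T$ of types, we can now express that $\tau$ is a value of $\mathrm{Par}$ on at least two members of $\mathcal T$:

$$x\ge0\ \wedge\ \sum_\sigma x_\sigma\ge2\ \wedge\bigwedge_{\sigma\notin\mathcal T}x_\sigma=0\ \wedge\bigwedge_{g\in\tau}\Phi_g(x)\ \wedge\bigwedge_{g\in E\setminus\tau}\neg\Phi_g(x).\tag{6}$$

This formula has exponential size. Satisfiability of quantifier-free Presburger formulas is in NP (see [7]), so (6) has an exponential-size certificate whenever it is satisfiable.

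A nondeterministic algorithm builds subsets $\mathcal S_i'\subseteq\mathcal S_i$ and $\mathcal P_i'\subseteq\mathcal P_i$ for $i\le n$. It obtains $\mathcal S'_{i+1}$ by graph search using the labels $\mathcal A\cup\mathcal P'_i$. It guesses $\mathcal P'_{i+1}$ and verifies a certificate for (6) for each member, with $\mathcal T=\mathcal A\cup\mathcal S'_i$.

Every type produced is realised by a pomset, and some branch produces the full sets. Non-inclusion is therefore in NEXP, which proves the coNEXP bound.

### 7.4 Pomset automata

In a pomset automaton [11], a transition either reads a letter or forks into a multiset of states. A fork reads the parallel composition of pomsets accepted from those states, then continues at its target. The automaton is *fork-acyclic* if no forked state can lead back to the forking state through transitions and forks. We assume that forks are listed explicitly in the input.

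*Upper bound.* The construction in [11, Section 8] defines an equivalent $\dagger$-free term by an acyclic system of polynomially many equations, each of polynomial size. Unfolding the system gives a term of exponential size. Section 7.2 then gives EXPSPACE.

*Lower bound.* Equivalence of regular expressions with squaring is EXPSPACE-hard [16]. Given such expressions, create a state $q_g$ for each subexpression $g$, and an accepting sink $\top$. Use forks into a single state as procedure calls:

* $q_0$ and $q_1$ have no transitions, and $q_1$ is accepting;
* $q_a$ reads $a$ and moves to $\top$;
* $q_{g+h}$ calls $q_g$ or $q_h$ and moves to $\top$;
* $q_{gh}$ calls $q_g$ and moves to a fresh state, which calls $q_h$ and moves to $\top$;
* $q_{g^2}$ does the same with $h=g$;
* $q_{g^*}$ is accepting, and calls $q_g$ with itself as the target.

Calls go only to proper subexpressions, so the automaton is fork-acyclic. It has linearly many states and transitions. By induction, $q_g$ accepts exactly the language of $g$. This completes the proof of Theorem 4. ∎
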